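\documentclass[12pt,a4paper]{amsart}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\H{{\mathcal H}}

\begin{document}
\title[Multiresolution analyses by counting]{Generalized multiresolution analyses\\ constructed by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The multiplicity function of a generalized multiresolution analysis satisfies a consistency inequality. Baggett, Larsen, Merrill, Packer and Raeburn proved a converse in abstract Hilbert spaces, using matrix filters, direct limits and martingale convergence. Here we give a short proof which uses none of these. The dilation comes from relabelling the points of a measure space, and the subspaces have trivial intersection because they live on sets whose measures tend to zero.
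\end{abstract}

\maketitle

\section*{Introduction}

In a generalized multiresolution analysis (GMRA), a Hilbert space is filled out by the dilates $V_n$ of one subspace $V_0$, on which an abelian group $\Gamma$ acts by ``translations''. The actions of $\Gamma$ on $V_0$ and on $V_1\ominus V_0$ are described by multiplicity functions $m$ and $\widetilde m$ on the dual group $\widehat\Gamma$, and these are tied together by a consistency equation. Our subject is the problem of building a GMRA when $m$ and $\widetilde m$ are prescribed.

For $L^2(\R^d)$ this problem was solved by Baggett and Merrill \cite{bm} and, for dimension functions of wavelets, by Bownik, Rzeszotnik and Speegle \cite{brs}. In abstract Hilbert spaces, Baggett, Larsen, Merrill, Packer and Raeburn realized every bounded consistent $m$ which satisfies a condition near the identity of $\widehat\Gamma$ \cite[Theorem~3]{blmpr}. They construct a low-pass filter, use the reverse martingale convergence theorem to show that the associated isometry is pure, and pass to a direct limit. More flexible criteria for purity were later obtained from the martingale argument in \cite{bfmp1} and \cite{blprr}. Baggett, Furst, Merrill and Packer \cite{bfmp2} pointed out that consistency alone suffices, even for unbounded $m$, and replaced the direct limit by an explicit direct sum. Their construction takes as input a filter whose isometry is pure, together with a complementary filter.

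Here we show that one can bypass filters and isometries altogether. We view $m$ and $m+\widetilde m$ as the regions under their graphs in $\widehat\Gamma\times\N$. The consistency equation then says that certain finite sets have equally many points, and matching up those points gives a bijection $T$ of $\widehat\Gamma\times\N$ which carries the first region $E$ onto the second. The GMRA is $V_n=L^2(T^nE)$. Since $T$ multiplies measure by a constant $N\geq2$, the sets $T^{-n}E$ shrink to a null set, and this observation does the work of the purity theorem.

Two of the ideas are borrowed. In $L^2(\R^d)$, the use of subspaces supported on the dilates of one set is familiar from the theory of wavelet sets and generalized scaling sets \cite{bmm,bm,brs,dls}. There the dilation is given and the difficulty is to find the set, whereas we take the obvious set and make the dilation fit it. The device of cutting $\widehat\Gamma$ into $N$ sheets by a cross-section and restacking them appears in \cite[Lemma~1]{blmpr}, where it proves the consistency equation, and in \cite[\S3]{bfmp2}, where it defines the positive dilates of $V_1\ominus V_0$. The latter is the construction closest to ours.

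We state the theorem in \S\ref{secmult}, construct $T$ in \S\ref{secT}, and finish the proof in \S\ref{secproof}. Only elementary measure theory is used. The last two sections are supplementary: \S\ref{secunb} shows that the construction also works for unbounded $m$, and \S\ref{secex} contains examples.

\subsection*{Notation and standing assumptions}
We write $\N=\{1,2,\dots\}$. Let $\Gamma$ be a countable abelian group, let $\lambda$ be the Haar probability measure on $\widehat\Gamma$, and let $\alpha$ be an injective endomorphism of $\Gamma$ whose range has finite index $N\geq2$. The dual map $\alpha^*:\omega\mapsto\omega\circ\alpha$ is a continuous endomorphism of $\widehat\Gamma$ with a kernel $\{\eta_1,\dots,\eta_N\}$ of order $N$. It is surjective, so uniqueness of Haar measure implies that it preserves $\lambda$.

We fix a Borel cross-section $s$ for $\alpha^*$. (Cover $\widehat\Gamma$ by finitely many compact sets on which $\alpha^*$ is injective, and let $s(\omega)$ be the preimage of $\omega$ in the first set which contains one.) The preimages of $\omega$ are then the $N$ points $s_k(\omega):=\eta_ks(\omega)$. If $B$ is Borel, so are the sets $s_k(B)=\{\zeta:\alpha^*(\zeta)\in B,\ s_k(\alpha^*(\zeta))=\zeta\}$. They are translates of one another and partition $(\alpha^*)^{-1}(B)$, so
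\begin{equation}\label{sheet}
\lambda(s_k(B))=N^{-1}\lambda(B)\quad\text{for $1\leq k\leq N$.}
\end{equation}

\section{Multiplicity functions and the main theorem}\label{secmult}

Suppose that a Hilbert space $\H$ carries a unitary representation $\pi$ of $\Gamma$ and a unitary operator $\delta$ which satisfy
\begin{equation}\label{cov}
\delta^{-1}\pi_\gamma\delta=\pi_{\alpha(\gamma)}\quad\text{for $\gamma\in\Gamma$.}
\end{equation}
Closed subspaces $\{V_n:n\in\Z\}$ of $\H$ form a \emph{GMRA} relative to $\pi$ and $\delta$ if
\begin{itemize}
\item[(a)] $V_n\subset V_{n+1}$ for every $n$;
\item[(b)] $\delta(V_n)=V_{n+1}$ for every $n$;
\item[(c)] the $V_n$ have dense union and intersection $\{0\}$;
\item[(d)] $V_0$ is $\pi$-invariant.
\end{itemize}

To describe multiplicities, we give $X:=\widehat\Gamma\times\N$ the product $\nu$ of $\lambda$ and counting measure. For a Borel set $A\subset X$, we regard $L^2(A)$ as the space of functions in $L^2(X,\nu)$ which vanish off $A$. Every such subspace is invariant under the unitary representation
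\begin{equation}\label{defpi}
(\pi_\gamma f)(\omega,j)=\omega(\gamma)f(\omega,j).
\end{equation}
For a Borel function $q:\widehat\Gamma\to\{0,1,2,\dots\}$, we put
\[
E_q:=\{(\omega,j)\in X:j\leq q(\omega)\},
\]
so that $L^2(E_q)=\bigoplus_jL^2(\sigma_j,\lambda)$ for the nested sets $\sigma_j=\{\omega:q(\omega)\geq j\}$. A representation of $\Gamma$ \emph{has multiplicity function $q$} if it is unitarily equivalent to the representation \eqref{defpi} on $L^2(E_q)$. This is the usual notion from Stone's theorem, with Haar measure as the underlying measure. The \emph{multiplicity function} and \emph{complementary multiplicity function} of a GMRA are those of the representations on $V_0$ and $W_0:=V_1\ominus V_0$.

\begin{theorem}\label{main}
Let $m:\widehat\Gamma\to\{0,1,\dots,c\}$ be a Borel function such that
\begin{equation}\label{ineq}
m(\omega)\leq M(\omega):=\sum_{\alpha^*(\zeta)=\omega}m(\zeta)\quad\text{for $\omega\in\widehat\Gamma$.}
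\end{equation}
Then there is a GMRA in a separable Hilbert space with multiplicity function $m$ and complementary multiplicity function $\widetilde m:=M-m$.
\end{theorem}

\begin{remark}\label{compare}
Theorem~3 of \cite{blmpr} has the same conclusion, and assumes in addition that $\bigcap_n\alpha^n(\Gamma)=\{0\}$ and that $m-\widetilde m\leq a\leq m$ near $1$ for some positive integer $a$. The first of these assumptions forces $N\geq2$ unless $\Gamma=\{0\}$. The trivial group is tacitly excluded in \cite{blmpr}, as it has to be: there $\widetilde m=0$, so the $V_n$ all coincide, and (c) allows only $m=0$.
\end{remark}

\section{Construction of a dilation from a multiplicity function}\label{secT}

\begin{prop}\label{constructT}
Let $m:\widehat\Gamma\to\{0,1,2,\dots\}$ be Borel, and put $M(\omega)=\sum_{\alpha^*(\zeta)=\omega}m(\zeta)$. Then there is a Borel bijection $T:X\to X$, with Borel inverse, such that
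\begin{enumerate}
\item[(i)] the first coordinate of $T(\zeta,j)$ is $\alpha^*(\zeta)$;
\item[(ii)] $T(E_m)=E_M$;
\item[(iii)] $\nu(TA)=N\nu(A)$ for every Borel set $A\subset X$.
\end{enumerate}
\end{prop}

\begin{proof}
The countably infinite sets
\[
F_\omega:=\{(s_k(\omega),j):1\leq k\leq N,\ j\in\N\},\qquad\omega\in\widehat\Gamma,
\]
partition $X$, and exactly $M(\omega)$ points of $F_\omega$ lie in $E_m$. We list $F_\omega$ as a sequence, taking these $M(\omega)$ points first and the other points afterwards, with each group in increasing order of $N(j-1)+k$. We define $T$ to send the $i$th point of the list to $(\omega,i)$. Then $T$ maps each $F_\omega$ bijectively onto $\{\omega\}\times\N$, so it is a bijection of $X$, and (i) and (ii) hold by construction.

The position of $(s_k(\omega),j)$ in the list depends only on $j$, $k$ and the integer vector $\big(m(s_1(\omega)),\dots,m(s_N(\omega))\big)$. We partition $\widehat\Gamma$ into countably many Borel sets $B$ on which this vector is constant. The sets $s_k(B)\times\{j\}$ then form a countable Borel partition of $X$, and $T$ maps each of them onto a set $B\times\{i\}$, acting in the first coordinate as $\alpha^*$, with inverse $s_k$. So $T$ and $T^{-1}$ are Borel. Equation \eqref{sheet} gives (iii) when $A$ is contained in one of these pieces, and the general case follows by countable additivity.
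\end{proof}

\section{Proof of the main theorem}\label{secproof}

\begin{proof}[Proof of Theorem~\ref{main}]
We take $T$ from Proposition~\ref{constructT}, and define
\[
Y:=\bigcup_{n\in\Z}T^nE_m,\qquad \H:=L^2(Y),\qquad V_n:=L^2(T^nE_m).
\]
The space $\H$ is separable because $\widehat\Gamma$ is compact and metrizable. We let $\pi$ act on $\H$ by \eqref{defpi}, and put $\delta f:=N^{-1/2}f\circ T^{-1}$. Since $TY=Y$, (iii) shows that $\delta$ is unitary on $\H$, with $\delta^{-1}f=N^{1/2}f\circ T$. From (i) we have
\[
(\delta^{-1}\pi_\gamma\delta f)(\zeta,j)=\alpha^*(\zeta)(\gamma)f(\zeta,j)=\zeta(\alpha(\gamma))f(\zeta,j),
\]
which is \eqref{cov}.

By \eqref{ineq} and (ii) we have $E_m\subset E_M=TE_m$. So the sets $T^nE_m$ increase to $Y$, which gives (a) and the density of $\bigcup_nV_n$. Properties (b) and (d) follow at once from the definitions of $\delta$ and $\pi$. A function in $\bigcap_nV_n$ vanishes almost everywhere off $\bigcap_nT^nE_m$, and this set is null because
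\begin{equation}\label{shrink}
\nu(T^{-n}E_m)=N^{-n}\nu(E_m)\leq cN^{-n}\to0\quad\text{as $n\to\infty$.}
\end{equation}
Thus $\{V_n\}$ is a GMRA.

Since $V_0=L^2(E_m)$, the multiplicity function is $m$. Finally, $W_0=L^2(E_M\setminus E_m)$, and $(\omega,j)\mapsto(\omega,m(\omega)+j)$ is a measure-preserving Borel isomorphism of $E_{\widetilde m}$ onto $E_M\setminus E_m$. It fixes the first coordinate, so composition with it is a unitary of $W_0$ onto $L^2(E_{\widetilde m})$ which intertwines the representations \eqref{defpi}. Hence the complementary multiplicity function is $\widetilde m$.
\end{proof}

If \eqref{ineq} is only assumed almost everywhere, the same proof applies with inclusions read modulo null sets, since $T$ and $T^{-1}$ carry null sets to null sets.

\begin{remark}
In the notation of \cite{blmpr}, the restriction of $\delta^{-1}$ to $V_0$ is the isometry $S_H$ for the matrix $H$ with $h_{i,j}(\zeta)=N^{1/2}$ when $T(\zeta,j)=(\alpha^*(\zeta),i)\in E_m$, and $h_{i,j}(\zeta)=0$ otherwise. Filters of this shape occur in the examples of \cite[\S5]{blmpr}, though ours need not be low-pass. Theorem~8 of \cite{blmpr} says that \emph{every} low-pass filter gives a pure isometry, and we have not reproved that. To realize $m$ one needs only one pure isometry, and for this one purity is the estimate \eqref{shrink}.
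\end{remark}

\section{Unbounded multiplicity functions}\label{secunb}

The bound on $m$ was used only in \eqref{shrink}, where integrability would have been enough. A few more lines cover all the functions considered in \cite{bfmp2}. The argument shortens one from \cite[\S2]{bfmp2}, which uses the ergodicity of $\alpha^*$ to show that equality almost everywhere in \eqref{ineq} forces $m=0$.

\begin{prop}
Theorem~\ref{main} holds for every Borel function $m:\widehat\Gamma\to\{0,1,2,\dots\}$ which satisfies \eqref{ineq}.
\end{prop}

\begin{proof}
We need only show that $D:=\bigcap_{n\in\Z}T^nE_m$ is null. The Borel function $d(\omega):=\sum_j\chi_D(\omega,j)$ is finite because $d\leq m$. Since $TD=D$ and $T$ maps $F_{\alpha^*(\omega)}$ bijectively onto $\{\alpha^*(\omega)\}\times\N$, we have
\begin{equation}\label{deq}
d(\alpha^*(\omega))=\sum_{\eta\in\ker\alpha^*}d(\eta\omega)\geq d(\omega).
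\end{equation}
Because $\alpha^*$ preserves $\lambda$, the bounded functions $e^{-d\circ\alpha^*}\leq e^{-d}$ have the same integral, so equality holds almost everywhere in \eqref{deq}. Choosing $\eta\neq1$ in $\ker\alpha^*$, we deduce that $d(\eta\omega)=0$ for almost all $\omega$. Hence $\nu(D)=\int d(\omega)\,d\lambda(\omega)=0$.
\end{proof}

\section{Examples}\label{secex}

We take $\Gamma=\Z$ and $\alpha(n)=2n$, identify $\widehat\Gamma$ with $[0,1)$, and use $s_1(x)=x/2$ and $s_2(x)=(x+1)/2$.

\begin{example}
If $m\equiv1$, then $T(s_k(x),j)=(x,2(j-1)+k)$. When we identify $X$ with $[0,\infty)$ by $(x,j)\mapsto x+j-1$, the map $T$ becomes multiplication by $2$, and $V_n=L^2([0,2^n))$. So we recover the Fourier transform of the Shannon multiresolution analysis for the Hardy space $H^2(\R)$.
\end{example}

\begin{example}
Let $m$ be the characteristic function of $\sigma=[\frac14,\frac34)$. Exactly one of $s_1(x)$ and $s_2(x)$ lies in $\sigma$, so $M\equiv1$ and $\widetilde m=1-m$. Since $m$ vanishes near the identity, there is no integer $a$ as in Remark~\ref{compare}, but Theorem~\ref{main} still applies. Here $T(x,1)=(2x\bmod1,1)$ for $x\in\sigma$, and for $n\geq0$ the set $T^{-n}E_m$ consists of the points $(x,1)$ for which the first $n+2$ binary digits of $x$ alternate. Thus $V_{-n}$ lives on two intervals of length $2^{-n-2}$. These shrink to the periodic orbit $\{\frac13,\frac23\}$, and the identity of $\widehat\Gamma$ plays no role.
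\end{example}

\end{document}
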